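\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{paragr}[theorem]{}
\newenvironment{named}[1][]{\par\medskip\noindent\textbf{#1.}\ }{\par}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sq}{\mathrm{Sq}}

\title{\textsc{Subgroups of diagram groups with small centralisers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

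\begin{document}
\maketitle

\begin{abstract}
We prove that a subgroup $H$ of a diagram group $G$ is free whenever every
non-trivial element of $H$ has cyclic centraliser in $G$. This answers a question
asked by Guba and Sapir in 1999, which Genevois had settled in the case $H=G$.
More generally, if these centralisers lie in a class of groups that is closed
under subgroups, then $H$ is the fundamental group of a graph of groups of that
class. We also prove that a hyperbolic subgroup of $G$ is free unless it contains
one factor of a product of two non-abelian free subgroups of $G$. In particular, a
diagram group that contains a closed hyperbolic surface group contains
$F_2\times F_2$. We give versions of these results for presentations in which one
side of a relation may be the empty word.
\end{abstract}

\section*{Introduction}

The subject of this paper is the subgroup structure of \emph{diagram groups}. We
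want to understand a subgroup $H$ of a diagram group $G$ when the centralisers
$C_G(h)$ of its non-trivial elements, computed in $G$, are small.

Throughout, $F_2$ is the free group of rank two and actions on trees have no
inversions. Neither groups nor presentations are subject to any finiteness
assumption unless we say so.

\begin{named}[Background: diagram groups]
Given a semigroup presentation and a word $w$, consider the derivations that start
and end at $w$. Identify two of them when they differ by cancelling a step against
its inverse, or by exchanging two steps performed at disjoint places. The result
is a group, the diagram group of the presentation at $w$ \cite{GS97}. Free groups,
Thompson's group $F$, the wreath product $\Z\wr\Z$ and many right-angled Artin
groups arise in this way; see \cite{Gen25} for a survey.

The exchange of steps forces a derivation in the left part of a word to commute
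with a derivation in the right part. It is the only relation imposed besides
cancellation, so one may expect a subgroup that avoids commutation to be free.
\end{named}

\begin{named}[The problem of Guba and Sapir]
This expectation is made precise in \cite[Problem~6]{GS99}:
\begin{center}
\textbf{(Q)} Let $H$ be a subgroup of a diagram group $G$, and suppose that\\
$C_G(h)$ is cyclic for every $h\neq 1$ in $H$. Is $H$ free?
\end{center}
Genevois settled the case $H=G$ by proving that a diagram group without a subgroup
$\Z^2$ is free \cite{Gen17}. His theorem does not apply to a subgroup $H$, which
need not be a diagram group. In fact, Crisp, Sageev and Sapir found closed
hyperbolic surface groups inside diagram groups \cite{CSS08}, so it matters that the
centralisers in \textbf{(Q)} are those of $G$. The analogue of \textbf{(Q)} for
finitely generated subgroups of right-angled Artin groups is a theorem of Koberda,
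Mangahas and Taylor \cite{KMT17}. It does not imply \textbf{(Q)}, since diagram
groups such as $F$ embed in no right-angled Artin group. To the best of our
knowledge, \textbf{(Q)} has remained open. The answer is positive.

\begin{introthm}\label{thm:A}
Let $G$ be a diagram group and let $H$ be a subgroup such that $C_G(h)$ is cyclic for
every $h\neq1$ in $H$. Then $H$ is free. If $H$ is finitely generated, then it is
undistorted in every finitely generated subgroup of $G$ that contains it.
\end{introthm}
\end{named}

\begin{named}[Beyond cyclic centralisers]
The same principle holds for every notion of smallness that passes to subgroups.

\begin{introthm}\label{thm:B}
Let $\C$ be a non-empty class of groups closed under isomorphisms and subgroups.
Let $G$ be a diagram group and let $H$ be a subgroup such that $C_G(h)\in\C$ for every
$h\neq1$ in $H$. Then $H$ acts on a tree with all vertex stabilisers in $\C$.
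\end{introthm}

For instance, if the centralisers are abelian, solvable or amenable, then $H$ is the
fundamental group of a graph of abelian, solvable or amenable groups respectively.
For hyperbolic subgroups, freeness follows from a much weaker hypothesis than that
of \textbf{(Q)}.

\begin{introthm}\label{thm:C}
Let $G$ be a diagram group and let $H$ be a hyperbolic subgroup that is not free.
Then $G$ contains a direct product $K\times K'$ with $K\simeq K'\simeq F_2$ and
$K\subseteq H$.
\end{introthm}

Thus the hyperbolic subgroups of a diagram group without $F_2\times F_2$ are all
free. The corresponding statement for right-angled Artin groups is false
(Example~\ref{ex:cycles}).
\end{named}

\begin{named}[Empty words]
The definition of a diagram group makes sense for monoid presentations and, more
generally, for $2$-polygraphs, where one side of a relation may be empty. Basic
properties of diagram groups can then fail (Example~\ref{ex:scalar}). We work in
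this generality from the start. We obtain Theorem~\ref{thm:C} and the freeness
statement of Theorem~\ref{thm:A} for torsion-free $H$, and Theorem~\ref{thm:B} for
classes that are also closed under quotients.
\end{named}

\begin{named}[The method]
Read a word from left to right, and record the group of derivations supported on
the prefix read so far. These groups increase, so there is at most one letter at
which they leave the class $\C$. Two rewriting steps that both involve this letter
can never be exchanged. Cutting along such steps therefore produces a tree.

For a semigroup presentation and the class of trivial groups, this tree is due to
Genevois: it is dual to his decomposition of the Squier complex along \emph{left
hyperplanes} \cite{Gen18}. Theorem~\ref{thm:A} follows from that case by a short
argument, which we have not found in the literature. Theorems~\ref{thm:B}
and~\ref{thm:C}, as well as the results for empty words, need the construction for
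other classes. We give it in full.
\end{named}

\begin{named}[Organization of the paper]
Section~\ref{sec:polygraphs} fixes the definitions and recalls two results of Guba
and Sapir. Section~\ref{sec:tree} constructs the trees and ends with the description
of their stabilisers (Theorem~\ref{thm:tree}). Theorems~\ref{thm:A} and~\ref{thm:B}
are proved in Section~\ref{sec:centralisers}, and Theorem~\ref{thm:C} in
Section~\ref{sec:hyperbolic}. The last section contains examples and a question.
\end{named}

\section{Polygraphs and diagram groups}\label{sec:polygraphs}

\begin{paragr}
A \emph{polygraph} $P$ (more precisely, a $2$-polygraph \cite{Bur93}) consists of a
directed graph and a set of \emph{rules}. We call the edges of the graph
\emph{letters} and its directed paths \emph{words}. Words are concatenated from left
to right, and the empty word at any vertex is written $1$. Each rule $r$ has a source
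$s(r)$ and a target $t(r)$, which are words with the same initial vertex and the same
terminal vertex. Whenever we write a concatenation, the words are understood to be
composable.

The polygraph is \emph{positive} if $s(r)$ and $t(r)$ are non-empty for every rule $r$.
A monoid presentation is a polygraph with one vertex, and a semigroup presentation is
a positive polygraph with one vertex. Positive polygraphs are the \emph{directed
$2$-complexes} of \cite{GS06a}, with an orientation chosen for each cell.
\end{paragr}

\begin{paragr}\label{par:squier}
The \emph{Squier complex} $\Sq(P)$ is the following $2$-dimensional CW complex.
\begin{itemize}
\item[-] Its vertices are the words.
\item[-] For every rule $r$ and all words $u,v$, there is an oriented edge $(u,r,v)$
from $u\,s(r)\,v$ to $u\,t(r)\,v$.
\item[-] For all rules $r,r'$ and all words $u,m,v$, there is a square
$(u,r,m,r',v)$. Its two pairs of opposite sides are
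\begin{align*}
\varepsilon_s&=(u,\,r,\,m\,s(r')\,v), & \varepsilon_t&=(u,\,r,\,m\,t(r')\,v),\\
\varepsilon'_s&=(u\,s(r)\,m,\,r',\,v), & \varepsilon'_t&=(u\,t(r)\,m,\,r',\,v),
\end{align*}
and it is a homotopy between the edge paths $\varepsilon_s\varepsilon'_t$ and
$\varepsilon'_s\varepsilon_t$.
\end{itemize}
We write $S(w)$ for the connected component of a word $w$, and $w\sim w'$ when
$S(w)=S(w')$. If $w\sim w'$, then $w$ and $w'$ have the same endpoints, and
$uwv\sim uw'v$ for all $u$ and $v$.
\end{paragr}

\begin{definition}
The \emph{group of $P$ at $w$} is $D(w):=\pi_1(S(w),w)$. A \emph{diagram group} is a
group isomorphic to $D(w)$ for some word $w$ of some \emph{positive} polygraph.
\end{definition}

By \cite[Section~3]{GS06a}, this agrees with the definition by planar diagrams, and
it includes the diagram groups of semigroup presentations.

\begin{paragr}\label{par:sum}
Let $u$ and $v$ be composable words. Concatenation defines a cellular map from the
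$2$-skeleton of $S(u)\times S(v)$ to $S(uv)$. It sends the product of two edges
$(y_1,r,y_2)$ and $(z_1,r',z_2)$ to the square $(y_1,r,y_2z_1,r',z_2)$. Hence we have a
homomorphism
\[
D(u)\times D(v)\longrightarrow D(uv).
\]
We denote by $A(u,v)$ the image of the first factor and by $B(u,v)$ the image of the
second one.
\end{paragr}

\begin{lemma}\label{lem:AB}
The following hold in every polygraph.
\begin{enumerate}
\item[(a)] Every element of $A(u,v)$ commutes with every element of $B(u,v)$.
\item[(b)] If $u\sim u'$ and $v\sim v'$, then $A(u,v)\simeq A(u',v')$.
\item[(c)] $A(u,mv)\subseteq A(um,v)$.
\item[(d)] $A(w,1)=D(w)$, and $A(1,w)$ is central in $D(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) holds by definition. For (b), choose an edge path from $(u,v)$ to
$(u',v')$ in $S(u)\times S(v)$. Changing the base point along this path preserves the
first factor of the fundamental group. Changing the base point along its image in
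$S(uv)$ therefore sends $A(u,v)$ onto $A(u',v')$. Assertion (c) holds because
appending $mv$ to a loop at $u$ amounts to appending $m$ and then $v$. Finally,
$A(w,1)$ and $B(1,w)$ are both equal to $D(w)$, so (d) follows from (a).
\end{proof}

We need only two facts from the theory of diagram groups. The first is
\cite[Corollary~3.6]{GS06a}. For the second, see \cite[Section~15]{GS97} or
\cite{GS06b}.

\begin{proposition}[Guba--Sapir]\label{prop:GS}
Let $P$ be a positive polygraph.
\begin{enumerate}
\item[(a)] The homomorphism $D(u)\times D(v)\to D(uv)$ is injective. In particular,
$A(u,v)\cap B(u,v)=1$.
\item[(b)] The group $D(w)$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:empty}
In a positive polygraph, no edge of the Squier complex is incident to an empty word.
Hence $A(1,w)$ is trivial.
\end{remark}

\section{The tree of a class of groups}\label{sec:tree}

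\emph{In this section, we fix a polygraph $P$, a word $w$ and a class of groups $\C$
closed under isomorphisms and subgroups. We set $X:=S(w)$ and $G:=D(w)$, and we assume
that}
\begin{equation}\label{eq:standing}\tag{$\ast$}
A(1,w)\in\C\qquad\text{and}\qquad G\notin\C .
\end{equation}

\begin{definition}
A \emph{cut} of a word $x\sim w$ is a pair of words $(u,v)$ with $x=uv$. The cut is
\emph{small} if $A(u,v)\in\C$, and \emph{large} otherwise.
\end{definition}

\begin{paragr}\label{par:pivot}
Parts (b) and (c) of Lemma~\ref{lem:AB} give two properties that we use constantly.
\begin{description}
\item[(Invariance)] If $u\sim u'$ and $v\sim v'$, then $(u,v)$ is small if and only if
$(u',v')$ is small.
\item[(Monotonicity)] If $(u,mv)$ is large, then so is $(um,v)$.
\end{description}
Let $x$ be a vertex of $X$. By \eqref{eq:standing} and invariance, the cut $(1,x)$ is
small and the cut $(x,1)$ is large. By monotonicity, there is a unique triple
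$(u,e,v)$, where $e$ is a letter, such that
\[
x=uev,\qquad (u,ev)\text{ is small},\qquad (ue,v)\text{ is large}.
\]
We call it the \emph{pivot factorisation} of $x$.
\end{paragr}

\begin{definition}
An edge $(u,r,v)$ of $X$ is \emph{critical} if the cut $(u,s(r)v)$ is small and the cut
$(us(r),v)$ is large.
\end{definition}

The next two lemmas describe what happens along the other edges, and how critical
edges lie in squares.

\begin{lemma}\label{lem:noncritical}
Let $\varepsilon$ be a non-critical edge of $X$. The pivot factorisations of its source
and target have the form $(y,e,z)$ and $(y',e,z')$, with the same letter $e$. Moreover,
one of the following holds:
\begin{itemize}
\item[-] $z=z'$, and $\varepsilon$ is obtained by appending $ez$ to an edge from $y$ to $y'$;
\item[-] $y=y'$, and $\varepsilon$ is obtained by prepending $ye$ to an edge from $z$ to $z'$.
\end{itemize}
\end{lemma}

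\begin{proof}
Write $\varepsilon=(u,r,v)$. Either $(us(r),v)$ is small or $(u,s(r)v)$ is large.

In the first case, the pivot factorisation of the source of $\varepsilon$ is
$(us(r)v_1,e,v_2)$ for some decomposition $v=v_1ev_2$. We have
$us(r)v_1\sim ut(r)v_1$ and $us(r)v_1e\sim ut(r)v_1e$. By invariance, the pivot
factorisation of the target is $(ut(r)v_1,e,v_2)$. The edge $\varepsilon$ is obtained by
appending $ev_2$ to $(u,r,v_1)$.

In the second case, the pivot factorisation of the source is $(u_1,e,u_2s(r)v)$ for
some decomposition $u=u_1eu_2$. By invariance, that of the target is
$(u_1,e,u_2t(r)v)$. The edge $\varepsilon$ is obtained by prepending $u_1e$ to $(u_2,r,v)$.
\end{proof}

\begin{lemma}\label{lem:squares}
In a square of $X$, either no side is critical, or two opposite sides are critical and
the other two are not.
\end{lemma}

\begin{proof}
We use the notation of \ref{par:squier}. Since $ms(r')v\sim mt(r')v$, invariance shows
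that $\varepsilon_s$ is critical if and only if $\varepsilon_t$ is. Since
$us(r)m\sim ut(r)m$, the same holds for $\varepsilon'_s$ and $\varepsilon'_t$.

Suppose that $\varepsilon_s$ is critical. Then the cut $(us(r),\,ms(r')v)$ is large. By
monotonicity, so is the cut $(us(r)m,\,s(r')v)$. Hence $\varepsilon'_s$ is not critical.
\end{proof}

\begin{paragr}\label{par:defT}
Let $\widetilde X$ be the universal cover of $X$. An edge of $\widetilde X$ is called
critical if its image in $X$ is. We define an oriented graph $T_\C$ as follows.
\begin{itemize}
\item[-] A vertex of $T_\C$ is a connected component of the graph obtained from the
$1$-skeleton of $\widetilde X$ by deleting the critical edges.
\item[-] An edge of $T_\C$ is a class of critical edges of $\widetilde X$, for the
equivalence relation generated by being opposite sides of a square.
\item[-] The source (resp.\ target) of the class of a critical edge is the component
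that contains the source (resp.\ target) of that edge.
\end{itemize}
The last item makes sense by Lemma~\ref{lem:squares}. Indeed, if two opposite sides of
a square are critical, then their sources are joined by a non-critical side, and so
are their targets. The group $G$ acts on $T_\C$ and preserves the orientation of the
edges.
\end{paragr}

\begin{lemma}\label{lem:tree}
The graph $T_\C$ is a tree.
\end{lemma}

\begin{proof}
Define a map $\pi$ from the $1$-skeleton of $\widetilde X$ to $T_\C$ by sending each
vertex and each non-critical edge to its component, and each critical edge onto its
class. It is surjective, so $T_\C$ is connected. By Lemma~\ref{lem:squares}, the image
of the boundary of a square is either constant or an edge followed by its reverse.
Hence $\pi$ extends to a continuous map $\widetilde X\to T_\C$.

Consider a closed edge path in $T_\C$, and choose a critical edge of $\widetilde X$
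over each of its edges. The end of each chosen edge and the beginning of the next one
lie in the same component, so we can join them by non-critical edges. We obtain a
closed path in $\widetilde X$ whose image under $\pi$ is homotopic to the given one.
Since $\widetilde X$ is simply connected, the given path is null-homotopic.
\end{proof}

\begin{theorem}\label{thm:tree}
Assume \eqref{eq:standing}, and let $p$ be a vertex of the tree $T_\C$. There are
subgroups $A^-\subseteq A^+$ and $B$ of $G$ such that:
\begin{enumerate}
\item[(a)] $A^-\in\C$ and $A^+\notin\C$;
\item[(b)] every element of $A^+$ commutes with every element of $B$;
\item[(c)] the stabiliser of $p$ is contained in $A^-B$;
\item[(d)] if $P$ is positive, then $A^+\cap B=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a vertex $\tilde x$ of $\widetilde X$ in the component $p$, and let $x$ be its
image in $X$. The choice of $\tilde x$ identifies $G$ with $D(x)$. Let $(u,e,v)$ be the
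pivot factorisation of $x$, and set
\[
A^-:=A(u,ev),\qquad A^+:=A(ue,v),\qquad B:=B(ue,v).
\]
The inclusion $A^-\subseteq A^+$ and assertion (b) follow from Lemma~\ref{lem:AB}.
Assertion (a) is the definition of the pivot factorisation, and (d) is
Proposition~\ref{prop:GS}(a).

Let $g$ be an element of the stabiliser of $p$. Then $\tilde x$ and $g\tilde x$ are
joined by non-critical edges, so $g$ is represented by an edge loop at $x$ without
critical edges. Follow the pivot factorisations of the successive vertices of this
loop. By Lemma~\ref{lem:noncritical}, they all have the form $(y,e,z)$, and the pairs
$(y,z)$ trace an edge path in $S(u)\times S(v)$ whose image under $(y,z)\mapsto yez$ is
our loop. This path is closed, because the pivot factorisation of $x$ is unique. Hence
$g$ lies in the image of the homomorphism $D(u)\times D(v)\to D(x)$ induced by
$(y,z)\mapsto yez$. This image is $A^-B$, which proves (c).
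\end{proof}

\section{Subgroups with small centralisers}\label{sec:centralisers}

We begin with the class of trivial groups. The following statement contains
Theorem~\ref{thm:A}, since an element with cyclic centraliser lies in no subgroup
isomorphic to $\Z^2$.

\begin{theorem}\label{thm:free}
Let $G$ be a diagram group and let $H$ be a subgroup. Suppose that no non-trivial
element of $H$ lies in a subgroup of $G$ isomorphic to $\Z^2$. Then $H$ is free. If $H$
is finitely generated, then it is undistorted in every finitely generated subgroup of
$G$ that contains it.
\end{theorem}

\begin{proof}
Write $G=D(w)$ for a positive polygraph. We may suppose that $G\neq1$. Let $\C$ be the
class of trivial groups. Condition \eqref{eq:standing} holds by
Remark~\ref{rem:empty}, so $G$ acts on the tree $T:=T_\C$.

Suppose that an element $h\neq1$ of $H$ fixes a vertex of $T$, and apply
Theorem~\ref{thm:tree} to this vertex. Since $A^-=1$, we have $h\in B$. Choose $a\neq1$
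in $A^+$. The elements $a$ and $h$ commute, they have infinite order by
Proposition~\ref{prop:GS}(b), and $\langle a\rangle\cap\langle h\rangle\subseteq A^+\cap B=1$.
They therefore generate a copy of $\Z^2$, which is excluded. Hence $H$ acts freely on
$T$, and so $H$ is free \cite[I.3.3]{Ser80}.

Now suppose that $H$ is generated by a finite set $\Sigma$, and fix a vertex $o$ of $T$.
The $H$-translates of the segments $[o,\sigma o]$, for $\sigma\in\Sigma$, form a subtree
$T_0$. The action of $H$ on $T_0$ is free and its quotient is a finite graph. Thus $T_0$
is locally finite, and the \v{S}varc--Milnor lemma gives a constant $\lambda$ such that
\[
|h|_\Sigma\le\lambda\, d(o,ho)+\lambda\qquad\text{for all }h\in H.
\]
Here $d$ is the distance of $T_0$, which is the restriction of that of $T$. Let $G_0$ be
a subgroup of $G$ that contains $H$ and has a finite generating set $\Sigma_0$, and let
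$\mu$ be the maximum of $d(o,\sigma o)$ over $\sigma\in\Sigma_0$. Then
$d(o,ho)\le\mu\,|h|_{\Sigma_0}$, whence
$|h|_\Sigma\le\lambda\mu\,|h|_{\Sigma_0}+\lambda$ for all $h\in H$.
\end{proof}

\begin{remark}
For $H=G$, we recover the main theorem of \cite{Gen17}.
\end{remark}

We turn to arbitrary classes and arbitrary polygraphs. The next statement contains
Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:class}
Let $G=D(w)$ for a word $w$ of a polygraph $P$, and let $\C$ be a non-empty class of
groups closed under isomorphisms and subgroups. If $P$ is not positive, assume
moreover that $\C$ is closed under quotients. Let $H$ be a subgroup of $G$ such that
$C_G(h)\in\C$ for every $h\neq1$ in $H$. Then $H$ acts on a tree with all vertex
stabilisers in $\C$.
\end{theorem}

\begin{proof}
If $H=1$ or $G\in\C$, then $H\in\C$ and a tree with one vertex will do. Suppose that
$H\neq1$ and $G\notin\C$. The subgroup $A(1,w)$ is central, so it is contained in the
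centraliser of any non-trivial element of $H$, and therefore belongs to $\C$. Thus
\eqref{eq:standing} holds.

Let $p$ be a vertex of $T_\C$, let $H_p$ be its stabiliser in $H$, and let $A^-$, $A^+$
and $B$ be as in Theorem~\ref{thm:tree}. If $H\cap B$ contained an element $h\neq1$,
then $A^+$ would be a subgroup of $C_G(h)$ and would belong to $\C$. Hence $H\cap B=1$.
Since $B$ is normal in $A^-B$, it follows that $H_p$ embeds in
\[
A^-B/B\;\simeq\;A^-/(A^-\cap B).
\]
If $P$ is positive, this group is $A^-$. Otherwise it is a quotient of $A^-$. In both
cases it belongs to $\C$, and so does $H_p$.
\end{proof}

\begin{paragr}
When $P$ is not positive, the proof of Theorem~\ref{thm:free} breaks down, because
$A^+$ and $B$ may intersect. We shall instead apply Theorem~\ref{thm:class} to the
class of virtually cyclic groups, and then remove the edge stabilisers. The removal
is done in the next lemma. Its proof is a simple case of the tree of cylinders
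construction of Guirardel and Levitt \cite{GL11}.
\end{paragr}

\begin{lemma}\label{lem:cyclic}
Let $H$ be a group in which the centraliser of every non-trivial element is infinite
cyclic. If $H$ acts on a tree $T$ with cyclic vertex stabilisers, then $H$ is free.
\end{lemma}

\begin{proof}
The group $H$ is torsion-free. Let $\mathcal Z$ be the set of centralisers of its
non-trivial elements. These centralisers are abelian, so two commuting non-trivial
elements have the same centraliser. In particular, each $Z\in\mathcal Z$ is the
centraliser of each of its non-trivial elements.

Every $Z=\langle c\rangle$ in $\mathcal Z$ is its own normaliser. Indeed, if $g\neq1$
normalises $Z$, then $g^2$ commutes with $c$. Thus $g^2$ is a non-trivial element of
$Z$, and $g\in C_H(g^2)=Z$.

Let $Y_Z$ be the subgraph of $T$ formed by the vertices and edges that are fixed by
some non-trivial element of $Z$. It is the increasing union of the fixed sets of the
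elements $c^{n!}$, so it is empty or a subtree. Suppose that $Y_Z$ and $Y_{Z'}$ have a
common vertex. The stabiliser of this vertex is cyclic and contains non-trivial
elements of both $Z$ and $Z'$. These elements commute, so $Z=Z'$. Hence the subtrees
$Y_Z$ are pairwise disjoint. Moreover, $gY_Z=Y_{gZg^{-1}}$ for every $g\in H$. It follows
that the stabiliser of a non-empty $Y_Z$ is the normaliser of $Z$, which is $Z$.

Collapse each non-empty $Y_Z$ to a vertex. We obtain a tree $T'$ on which $H$ acts.
Every vertex or edge of $T$ with non-trivial stabiliser lies in some $Y_Z$. Therefore
the edge stabilisers of $T'$ are trivial, and its vertex stabilisers are trivial or
infinite cyclic. By the structure theorem for groups acting on trees
\cite[I.5.4]{Ser80}, $H$ is the free product of a free group and of infinite cyclic
groups.
\end{proof}

\begin{theorem}\label{thm:monoid}
Let $G=D(w)$ for a word $w$ of an arbitrary polygraph. Let $H$ be a torsion-free
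subgroup such that $C_G(h)$ is virtually cyclic for every $h\neq1$ in $H$. Then $H$ is
free.
\end{theorem}

\begin{proof}
The class of virtually cyclic groups, finite groups included, is closed under
subgroups and quotients. By Theorem~\ref{thm:class}, $H$ acts on a tree with virtually
cyclic vertex stabilisers. A torsion-free virtually cyclic group is trivial or
infinite cyclic. Hence these stabilisers are cyclic, and $C_H(h)$ is infinite cyclic
for every $h\neq1$. Lemma~\ref{lem:cyclic} applies.
\end{proof}

\section{Hyperbolic subgroups}\label{sec:hyperbolic}

\begin{paragr}\label{par:hyp}
We recall two classical facts about a torsion-free hyperbolic group
\cite[Chapitre~8]{GH90}. The centraliser of a non-trivial element is infinite cyclic,
and every subgroup that is not cyclic contains $F_2$.
\end{paragr}

Diagram groups are torsion-free, so the following statement contains
Theorem~\ref{thm:C}.

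\begin{theorem}\label{thm:hyperbolic}
Let $G=D(w)$ for a word $w$ of an arbitrary polygraph, and let $H$ be a torsion-free
hyperbolic subgroup that is not free. Then $G$ contains a direct product $K\times K'$
with $K\simeq K'\simeq F_2$ and $K\subseteq H$.
\end{theorem}

\begin{proof}
Let $\C$ be the class of groups that do not contain $F_2$. It is closed under
subgroups. It is also closed under quotients, because a free subgroup of a quotient
lifts. The group $A(1,w)$ is abelian, so it belongs to $\C$. The group $H$ is not
cyclic, so it contains $F_2$ and $G\notin\C$. Thus \eqref{eq:standing} holds and $H$ acts
on $T_\C$.

Since $H$ is not free, Lemma~\ref{lem:cyclic} provides a vertex $p$ whose stabiliser
$H_p$ is not cyclic. Choose a subgroup $K_0\simeq F_2$ of $H_p$, and let $A^-$, $A^+$ and
$B$ be given by Theorem~\ref{thm:tree} for the vertex $p$. The group $A^-B/B$ is a
quotient of $A^-$, so it belongs to $\C$. Hence the homomorphism $K_0\to A^-B/B$ is not
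injective. Its kernel $K_0\cap B$ is a non-trivial normal subgroup of a non-abelian
free group, and therefore contains a subgroup $K\simeq F_2$.

Since $A^+\notin\C$, it contains a subgroup $K'\simeq F_2$. The subgroups $K$ and $K'$
commute, so their intersection is central in $K$, hence trivial. They generate
$K\times K'$.
\end{proof}

\begin{paragr}
A subgroup $H$ of $G$ has \emph{finite height} if there is an integer $n$ such that the
intersection $\bigcap_{i=1}^n g_iHg_i^{-1}$ is finite whenever the cosets
$g_1H,\dots,g_nH$ are distinct. Malnormal subgroups have finite height. Stable
subgroups of finitely generated groups are hyperbolic \cite{DT15} and have finite
height \cite{AMST19}.
\end{paragr}

\begin{corollary}
A hyperbolic subgroup of finite height in a diagram group is free. In particular, every
stable subgroup of a finitely generated diagram group is free.
\end{corollary}

\begin{proof}
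Let $H$ be a hyperbolic subgroup that is not free, and let $K$ and $K'$ be given by
Theorem~\ref{thm:hyperbolic}. An element of $K'\cap H$ commutes with $K$, so it is
trivial by \ref{par:hyp}. The cosets $gH$, for $g\in K'$, are therefore distinct. All the
conjugates $gHg^{-1}$ contain $K$, so $H$ does not have finite height.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Abelian centralisers]
The wreath product $G=\Z\wr\Z$ is a diagram group \cite{GS99}. The centraliser of a
non-trivial element of the base group $\bigoplus_\Z\Z$ is the base group. The centraliser
of any other non-trivial element meets the base group trivially, so it is cyclic.
Theorem~\ref{thm:B} thus applies to $H=G$ and to the class of abelian groups. Its
conclusion is witnessed by the action of $G$ on a line, with the base group acting
trivially. Since $G$ is metabelian, torsion-free and not abelian, it is not a free
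product of abelian groups. Unlike in the cyclic case, the edge stabilisers cannot be
removed.
\end{example}

\begin{example}[A rule with empty sides]\label{ex:scalar}
Consider the polygraph with three vertices $0,1,2$, two letters $a\colon0\to1$ and
$b\colon1\to2$, and one rule $r$ whose source and target are the empty word at the
middle vertex. The complex $S(ab)$ has one vertex, one edge $(a,r,b)$, and one square,
whose boundary is null-homotopic in the $1$-skeleton. Hence $G=D(ab)\simeq\Z$ and
\[
A(a,b)=B(a,b)=G,
\]
so that Proposition~\ref{prop:GS}(a) fails. For the class of trivial groups, there is
no critical edge and the tree is a point. The generator of $G$ fixes this point,
although its centraliser is cyclic. This is why Theorem~\ref{thm:monoid} needs a
separate proof.
\end{example}

\begin{example}[Cycles]\label{ex:cycles}
Let $n\ge5$ and let $R_n$ be the right-angled Artin group of the cycle of length $n$. It
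contains a closed hyperbolic surface group \cite{SDS89}. It does not contain
$F_2\times F_2$, because the cycle has no induced square \cite{Kam09}. The analogue of
Theorem~\ref{thm:C} for right-angled Artin groups is therefore false. On the other
hand, $R_n$ embeds in a diagram group \cite{Gen18}. By Theorem~\ref{thm:C}, every
diagram group in which it embeds contains $F_2\times F_2$. In particular, $R_n$ is not
itself a diagram group; for odd $n$, this is \cite[Theorem~30]{GS99}.
\end{example}

\begin{example}[Cyclic words]
Our construction reads a word from its left end, and the answer to \textbf{(Q)} changes
if words are written on a circle. Take five letters and the rules that exchange two
adjacent letters, and form the analogue of the Squier complex on cyclic words in which
each letter occurs once. Its vertices are the $24$ cyclic orders of the letters. At each
vertex there are five exchanges, and each of them is disjoint from exactly two others.
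The link of every vertex is thus a pentagon, and the complex is a closed connected
surface with $60$ edges and $30$ squares. Its Euler characteristic is $-6$. Its
fundamental group is not free, although all its non-trivial elements have cyclic
centralisers.
\end{example}

\begin{paragr}
By Theorem~\ref{thm:C}, a surface subgroup forces $F_2\times F_2$ to appear in a diagram
group. The group $F_2\times F_2$ itself contains no closed hyperbolic surface group, so
this necessary condition is not sufficient. We do not know how far it can be
strengthened.
\end{paragr}

\begin{question}
If a diagram group contains a closed hyperbolic surface group, must it contain $\Z^3$?
\end{question}

\end{document}
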